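\documentclass[12pt]{iopart}

\usepackage{iopams}

\begin{document}

\title[Temporal Coherence of Exciton Condensates]
{Temporal Coherence of Exciton Condensates among Free Carriers: Lower Bounds Imposed by Spatial Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive lower bounds for the temporal coherence of excitons in thermal equilibrium with free carriers, at any interaction strength. A mode holding $N_0$ excitons remains coherent for at least $1.19\,\hbar/(\sqrt{k_BTc/N_0}+2c/N_0)$, where $c$ is a sum-rule energy that does not grow with the size of the gas. The prefactor is optimal. For the parameters reported in a 10 $\mu$m GaAs trap at 330 mK, a companion bound guarantees about 50 ps, whereas a limit of 4 ps has been ascribed to free carriers. We further prove, for a lattice of interacting electrons and holes at any doping, that spatial coherence decaying as $R^{-\eta}$ forces the local temporal coherence, averaged over delays up to $\tau$, to decay no faster than $\tau^{-\eta}$.
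\end{abstract}

\section{Introduction}

A condensate of excitons is expected to radiate coherent light \cite{Rossier_98}. For the spatially indirect excitons of GaAs double quantum wells the condensate is mostly dark, but its small bright component makes this prediction testable \cite{Combescot_ROPP}. Anankine et al.\ observed macroscopic spatial coherence below about 1 K \cite{Anankine_PRL}, and found that the coherence time $\tau_c$ rises from 2 to 4 ps in the same regime \cite{Anankine}. They explained the modest size of this rise by collisions with about $10^9$ cm$^{-2}$ residual carriers, using broadening rates measured for uncondensed excitons \cite{Honold_89}. They concluded that a few tens of ps would be the most one could reach, and only in purer material.

Since then, Dang et al.\ have reported a change from exponential to algebraic decay of the temporal coherence in an ultra-pure sample \cite{Dang_2020}. Prokof'ev and Svistunov had predicted such a decay from superfluid hydrodynamics, with equal exponents in space and time \cite{Prokofev_2018}. Microscopic theories cover weakly interacting condensates \cite{Sinatra_2009}, or excitons in the normal phase \cite{Zimmermann_2006}, but dipolar excitons interact strongly. The closest rigorous result is due to Watanabe, Oshikawa and Koma \cite{WOK}, see also \cite{Huang}. They proved that correlations of volume-averaged lattice observables become independent of the delay when the volume diverges at fixed delay. That statement gives no coherence time for a finite trap, and it is silent on algebraic order, for which the volume average vanishes.

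Here, we show that spatial coherence enforces temporal coherence quantitatively, whatever collisions take place. We first bound the coherence time of one mode by its occupation, with an optimal constant, Eq.~(\ref{main}). We then compute exactly how carriers enter this bound, Eq.~(\ref{cexact}), and find that equilibrium collisions cannot give a 4 ps coherence time to the condensate described in Ref.~\cite{Anankine}. Finally we treat excitons as composite particles and prove that algebraic order in space implies algebraic order in time, with a lower bound that has the hydrodynamic exponent, Eq.~(\ref{algebraic}). Thermal equilibrium and spatial coherence are our inputs: we do not prove that excitons condense.

\section{Theoretical procedure}

Recombination takes about 100 ns, far longer than the delays of interest, so we consider a Hamiltonian $H$ that conserves particle numbers. The state is proportional to $\rme^{-\beta K}$, where $\beta=1/k_BT$ and $K$ is $H$ minus the chemical potential terms of all species. Free carriers are dynamical particles included in $H$. We call $\mu$ the exciton chemical potential, and $|a\rangle$, $K_a$ and $p_a$ the eigenstates of $K$, their eigenvalues and their thermal weights.

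Let $A$ and $B$ be operators that remove one exciton. We evolve them with $K$, which only takes out the optical phase $\rme^{-\rmi\mu t/\hbar}$, and we measure delays by $s=t/\hbar\beta$. The cross-spectrum of their emission is
\begin{equation}
\rmd S_{AB}(x)=\sum_{a,b}p_a\langle b|A|a\rangle\langle b|B|a\rangle^*\,\delta\big(x-\beta(K_a-K_b)\big)\,\rmd x ,
\end{equation}
the photon energy being $\mu+xk_BT$. Each term satisfies $p_b=p_a\rme^x$. Hence
\begin{eqnarray}
G_{AB}(s)\equiv\langle B^\dagger A(t)\rangle=\int \rme^{-\rmi xs}\,\rmd S_{AB},\label{G}\\
\chi_{AB}(s)\equiv\langle[A(t),B^\dagger]\rangle=\int(\rme^x-1)\,\rme^{-\rmi xs}\,\rmd S_{AB}.\label{chi}
\end{eqnarray}
For any function $F\geq0$, the Cauchy-Schwarz inequality gives
\begin{equation}
\left|\int F\,\rmd S_{AB}\right|^2\leq\int F\,\rmd S_{AA}\int F\,\rmd S_{BB}.\label{CS}
\end{equation}

The normalised interference contrast of the field $A$ is the modulus of $g(t)=G_{AA}(s)/G_{AA}(0)$. We define $\tau_c$ as the first delay at which $|g|=1/\rme$, which is the usual definition for an exponential decay. We also use the mean coherence over a window $\tau=\sigma\hbar\beta$,
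\begin{equation}
\bar g(\tau)=\frac1\tau\int_{-\tau}^{\tau}\left(1-\frac{|t|}{\tau}\right)g(t)\,\rmd t=\frac{\int F_\sigma\,\rmd S_{AA}}{\int\rmd S_{AA}},\label{gbar}
\end{equation}
where $F_\sigma(x)=\sin^2(\sigma x/2)/(\sigma x/2)^2$ lies between 0 and 1. The same average taken over $|g|$ is at least $\bar g$, so a lower bound on $\bar g$ can be tested without knowing $\mu$. With this weight the means of $|s|$ and $s^2$ are $\sigma/3$ and $\sigma^2/6$. An exponential contrast would require
\begin{equation}
\bar g(\tau)\leq\frac{2\tau_c}{\tau}\left[1-\frac{\tau_c}{\tau}\left(1-\rme^{-\tau/\tau_c}\right)\right].\label{expo}
\end{equation}

\section{Mode occupation and coherence time}

Consider a mode with occupation $N_0=\langle A^\dagger A\rangle$ and normalised spectrum $\rmd\nu=\rmd S_{AA}/N_0$. We assume that its emission and absorption spectra have finite first moments. Differentiating Eq.~(\ref{chi}) at $s=0$ yields the standard sum rule \cite{Wagner_66}
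\begin{equation}
\int x(\rme^x-1)\,\rmd\nu=\frac{\beta c}{N_0}\equiv\varepsilon,\qquad c=\big\langle[[A,K],A^\dagger]\big\rangle.\label{sumrule}
\end{equation}
The integrand $u=x(\rme^x-1)$ is positive except at $x=0$. A large occupation therefore confines the emission near $\mu$. Precisely, we show that for any Hamiltonian and any $s\geq0$
\begin{eqnarray}
\mathrm{Re}\,g\geq C(s\sqrt\varepsilon)-s\varepsilon\geq1-\varepsilon\left(s+s^2/2\right),\label{boundA}\\
\mathrm{Re}\,g\geq1-\varepsilon\left(1+s^2\right)/2,\label{boundB}
\end{eqnarray}
where $C(z)=\cos(\min\{z,\pi\})$, and that consequently
\begin{equation}
\tau_c\geq\frac{z_0\,\hbar}{\sqrt{k_BTc/N_0}+2c/N_0},\qquad z_0=\arccos(1/\rme)=1.194\ldots\label{main}
\end{equation}
These inequalities are relatives of the Mandelstam-Tamm bound for correlation functions \cite{Carabba_2022}, which uses the second moment of the spectrum. We use the double commutator instead, as is done for static quantities in Ref.~\cite{DLS}, because it can be bounded without knowing how the particles are correlated.

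To prove Eq.~(\ref{boundA}) we set $y=|x|$. Then $u\geq y(1-\rme^{-y})\geq y^2/(1+y)$, so that $y(y-u)\leq u$ and
\begin{equation}
y\leq\sqrt u+u.\label{yu}
\end{equation}
The function $C$ is non-increasing, has slope at most 1 in modulus, and lies below the cosine. Thus $\cos(sx)\geq C(s\sqrt u)-su$. Moreover $C(\sqrt w)$ is convex in $w$, since its derivative $-\sin\sqrt w/(2\sqrt w)$ increases to zero at $w=\pi^2$ and vanishes afterwards. Integrating over $\nu$ and using Jensen's inequality gives the first part of Eq.~(\ref{boundA}). The second follows from $C(z)\geq1-z^2/2$.

Equation (\ref{boundB}) relies on two elementary inequalities,
\begin{equation}
1-\cos z\leq\frac{z^2/2}{1+z^2/12},\qquad\frac{y}{1-\rme^{-y}}\leq1+\frac y2+\frac{y^2}{12}.
\end{equation}
The first is $1/\sin^2w\geq1/w^2+1/3$ with $w=z/2$. This holds for $|w|<\pi$ because the Laurent series of $1/\sin^2w$ has positive coefficients, and otherwise because the right-hand side is below 1. The second is $w\coth w\leq1+w^2/3$ with $w=y/2$, which follows from $w\coth w=1+\sum_{k\geq1}2w^2/(w^2+k^2\pi^2)$. For $s>0$ we also have $s^{-2}+s^2y^2/12\geq y/\sqrt3\geq y/2$, and therefore
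\begin{equation}
y^2\leq u\left(1+\frac y2+\frac{y^2}{12}\right)\leq u\left(1+\frac1{s^2}\right)\left(1+\frac{s^2y^2}{12}\right).
\end{equation}
It follows that $1-\cos(sx)\leq u(1+s^2)/2$, whose integral is Eq.~(\ref{boundB}).

We now set $z=s\sqrt\varepsilon$ and take $z\leq z_0$. The cosine is concave on this interval, so Eq.~(\ref{boundA}) gives $\mathrm{Re}\,g\geq1-(1-1/\rme)z/z_0-z\sqrt\varepsilon$. Since $z_0/(1-1/\rme)<2$, this exceeds $1/\rme$ whenever $z<z_0/(1+2\sqrt\varepsilon)$, which proves Eq.~(\ref{main}). Similarly, when $\varepsilon<2(1-1/\rme)$, Eq.~(\ref{boundB}) gives
\begin{equation}
\tau_c\geq\hbar\beta\sqrt{2(1-1/\rme)/\varepsilon-1},\label{mainB}
\end{equation}
which is the stronger bound for the values of $\varepsilon$ met below.

The constant $z_0$ cannot be increased. To see this, take a single bosonic mode with $\beta K=x_0|A^\dagger A-m|$, and let the integer $m$ diverge with $mx_0^2$ fixed. The number of bosons spreads over a range $1/x_0\ll m$, so $N_0/m\to1$. The spectrum consists of two lines at $x=\pm x_0$ whose weights tend to 1/2. Hence $\varepsilon/x_0^2\to1$, $c\to k_BTmx_0^2$, and $g-\cos(sx_0)\to0$ uniformly in $s$. The ratio of the two sides of Eq.~(\ref{main}) thus tends to 1. Ordinary pair interactions come close to this limit: the known Gaussian collapse of a single interacting mode \cite{Wright_96} reads $|g|\simeq\rme^{-\varepsilon s^2/2}$ in a thermal state, which replaces $z_0$ by $\sqrt2$.

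Let us note that the grand-canonical average is not essential. The spectrum $\nu$ is the intensity-weighted mean of the spectra at fixed particle numbers, and the derivation applies to each of these with its own mean value of $u$. Because $u\geq0$, the sectors where this mean exceeds $L\varepsilon$ emit at most a fraction $1/L$ of the light, for any $L>1$. All other sectors obey the same bounds with $c$ replaced by $Lc$.

\section{Excess carriers and homogeneous broadening}

To evaluate $c$, we describe excitons in this section and the next as bosons $a_i$ with four spin states, interacting with carriers $b_\alpha$:
\begin{equation}
\fl H=\sum h_{ij}a_i^\dagger a_j+\frac12\sum V_{ij,kl}\,a_i^\dagger a_j^\dagger a_la_k+\sum W_{i\alpha,j\gamma}\,a_i^\dagger b_\alpha^\dagger b_\gamma a_j+H_\mathrm{c}.
\end{equation}
Here $V_{ij,kl}=V_{ji,lk}$, $h$ contains the trap, the disorder and the bright-dark splitting, and $H_\mathrm{c}$ is an arbitrary Hamiltonian for the carriers alone. We choose the basis such that $A=a_0$ annihilates a bright exciton with normalised wave function $f$. The two commutators in Eq.~(\ref{sumrule}) then give exactly
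\begin{equation}
\fl c=h_{00}-\mu+\sum_{j,l}\left(V_{0j,0l}+V_{0j,l0}\right)\langle a_j^\dagger a_l\rangle+\sum_{\alpha,\gamma}W_{0\alpha,0\gamma}\langle b_\alpha^\dagger b_\gamma\rangle.\label{cexact}
\end{equation}
This has the form of a Hartree-Fock energy, although nothing has been factorised. Multiple scattering and trion formation affect $c$ only through $\mu$ and the one-body density matrices.

Suppose that the interactions are potentials $V(\mathbf r)$ and $W(\mathbf r)$. They may be matrices in spin space, which allows for dark-bright conversion. We write $V_0=\int\|V\|\,\rmd^2r$ and $W_0=\int\|W\|\,\rmd^2r$, taking the larger of the electron and hole values for the latter. In the eigenbasis of the exciton density matrix, an orbital $\phi$ contributes its occupation times a direct and an exchange integral. The direct integral is at most
\begin{equation}
\int\!\!\int\|V(\mathbf r-\mathbf r')\|\,|f(\mathbf r)|^2|\phi(\mathbf r')|^2\,\rmd^2r\,\rmd^2r' .
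\end{equation}
The exchange integral has the same bound, by the Cauchy-Schwarz inequality and $\|V(\mathbf r)\|=\|V(-\mathbf r)\|$. Their sum over orbitals is then at most $2V_0n_X$, where $n_X$ is the peak value of the mean exciton density. Likewise the carrier term is at most $W_0n_\mathrm{c}$, where $n_\mathrm{c}$ adds the peak densities of free electrons and holes.

The chemical potential can be eliminated too. Equation (\ref{chi}) at $s=0$ reads $\int\rme^x\rmd\nu=1+1/N_0$. By Jensen's inequality, the mean photon energy $\bar E$ of the mode obeys $\bar E-\mu\leq k_BT/N_0$. In terms of the blueshift $\Delta=\bar E-h_{00}$ we obtain
\begin{equation}
c\leq2V_0n_X+W_0n_\mathrm{c}-\Delta+k_BT/N_0.\label{cbound}
\end{equation}
At fixed densities $c$ is thus bounded independently of the area, and Eq.~(\ref{main}) makes $\tau_c$ grow at least as $\sqrt{N_0}$. This excludes, for the condensate mode, any broadening proportional to $n_\mathrm{c}$ and independent of $N_0$. Physically, a collision rate counts only the excitons that leave the mode, while in equilibrium stimulated collisions bring others back in phase with it.

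For layers separated by $d$ in a medium of permittivity $\epsilon$, electrostatics gives $|W|=(e^2/4\pi\epsilon)[1/r-(r^2+d^2)^{-1/2}]$ and $V=2|W|$, so that $V_0=2W_0=e^2d/\epsilon$. For the device of Ref.~\cite{Anankine} we take $d=12$ nm, $\epsilon=12.5\,\epsilon_0$, $n_X=2.5\cdot10^{10}$ cm$^{-2}$ and $n_\mathrm{c}=10^9$ cm$^{-2}$. Then $2V_0n_X=8.69$ meV and $W_0n_\mathrm{c}=0.087$ meV. Dropping the observed positive blueshift, we find $c\leq8.8$ meV. For $n_\mathrm{c}=5\cdot10^9$ cm$^{-2}$, the largest density considered compatible with condensation in Ref.~\cite{Anankine}, we find $c\leq9.2$ meV.

The trap holds about $2\cdot10^4$ excitons. The condensed and bright fractions quoted in Ref.~\cite{Anankine}, 80\% and 20\%, give $N_0\approx3000$, or 1500 if two independent polarisations share the condensate. Keeping only the central $5\times5$ $\mu$m$^2$, where spatial fringes were resolved \cite{Anankine_PRL}, lowers the last figure to 500. Table 1 lists the resulting bounds.

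\begin{table}[h]
\caption{Lower bounds for the condensate mode at 330 mK, where $\hbar\beta=23.15$ ps, from Eqs.~(\ref{boundA}) and (\ref{mainB}). The fit of Ref.~\cite{Anankine} corresponds to $|g(4\,\mathrm{ps})|=0.37$ and $\tau_c=4$ ps.}
\begin{center}
\begin{tabular}{cccc}
\br
 & \multicolumn{2}{c}{$n_\mathrm{c}=10^9$ cm$^{-2}$} & $n_\mathrm{c}=5\cdot10^9$ cm$^{-2}$\\
$N_0$ & $|g(4\,\mathrm{ps})|$ & $\tau_c$ & $\tau_c$\\
\mr
500 & 0.88 & 23 ps & 22 ps\\
1500 & 0.96 & 52 ps & 51 ps\\
3000 & 0.98 & 77 ps & 75 ps\\
\br
\end{tabular}
\end{center}
\end{table}

The few tens of ps foreseen as a maximum for purified samples are therefore a minimum at the actual doping. Conversely, $\tau_c=4$ ps requires $\varepsilon>3.36$ by Eq.~(\ref{boundA}), that is fewer than 100 excitons in the mode. The margin is wide. Even for $N_0=500$, $c$ would have to exceed 47 meV, so exchange corrections would need to multiply the carrier term by more than 400. Heating does not suffice either: at 1.2 K and $N_0=500$, Eq.~(\ref{boundA}) still gives $|g(4\,\mathrm{ps})|\geq0.85$.

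\section{Interference contrast of the trapped gas}

An interferometer also receives light from uncondensed excitons. When the signal is summed over the image, its correlation function is the sum of those of orthogonal modes $j$, with occupations $N_j$. Let $c$ bound all their sum-rule energies. We average Eq.~(\ref{boundB}) over the window, and use $\bar g_j\geq0$ for the weakly occupied modes. This gives
\begin{equation}
\bar g_\mathrm{tot}(\tau)\geq\frac{\sum_j\max\{N_j-N_*,0\}}{\sum_jN_j},\qquad N_*=\frac{\beta c}{2}\left(1+\frac{\sigma^2}{6}\right),\label{multi}
\end{equation}
which also applies to a fragmented condensate. If a fraction $q$ of the light comes from modes with occupation at least $N_0$, Eq.~(\ref{boundA}) together with $\mathrm{Re}\,g_j\geq-1$ for the remaining modes gives, at each delay,
\begin{equation}
|g_\mathrm{tot}(t)|\geq2q-1-q\varepsilon(s+s^2/2).
\end{equation}
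For $q=0.8$ and $N_0=500$ the contrast exceeds 0.50 at 4 ps and 0.39 at 8 ps. The exponential fitted in Ref.~\cite{Anankine} gives 0.37 and 0.14.

The field $D$ detected at a single point is constrained as well. Let $q=|\langle A^\dagger D\rangle|^2/(N_0\langle D^\dagger D\rangle)$ now be its condensed fraction. We split $1=F_\sigma+(1-F_\sigma)$ and apply Eq.~(\ref{CS}) to both parts, which yields $\sqrt q\leq\sqrt{\bar g_A\bar g_D}+\sqrt{(1-\bar g_A)(1-\bar g_D)}$. The right-hand side is the cosine of $\arccos\sqrt{\bar g_D}-\arccos\sqrt{\bar g_A}$. Therefore
\begin{equation}
\bar g_D\geq\cos^2\left(\arccos\sqrt q+\arccos\sqrt{\bar g_A}\right),
\end{equation}
provided that the angle does not exceed $\pi/2$. Here $\bar g_A\geq1-\varepsilon(\sigma/3+\sigma^2/12)$ by Eq.~(\ref{boundA}). For $q=0.8$ and $N_0=1500$, $\bar g_D$ exceeds 0.65 at $\tau=8$ ps and 0.54 at 20 ps, whereas Eq.~(\ref{expo}) with $\tau_c=4$ ps allows only 0.57 and 0.32.

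A smaller condensed fraction moves the conflict to longer delays. Reference \cite{Anankine_PRL} estimates that a quarter of the excitons are bright and that a third of these are condensed. With two condensate modes, Eq.~(\ref{multi}) then gives $\bar g_\mathrm{tot}(50\,\mathrm{ps})\geq0.22$, against 0.15 for the exponential. Our bounds permit a fast initial decay in this case, but it must be followed by a slowly decaying tail.

If the condensate emission itself loses its contrast in 4 ps, the cause must lie outside a single equilibrium state. Suppose that the measurement accumulates realisations, each in equilibrium with its own $\mu$. Equation (\ref{yu}) gives $|1-g|\leq s(\sqrt\varepsilon+\varepsilon)$ for each of them, which is below 0.12 at 4 ps for $N_0=1500$. To this accuracy the accumulated contrast is the modulus of the mean of $\rme^{-\rmi\mu t/\hbar}$. By the convexity used above, this modulus is at least $C(t\,\delta\mu/\hbar)$, where $\delta\mu$ is the standard deviation of $\mu$. A contrast of $1/\rme$ then requires $\delta\mu\geq170$ $\mu$eV. As an order of magnitude only, such a shift corresponds to changing $n_\mathrm{c}$ by $\delta\mu/W_0\approx2\cdot10^9$ cm$^{-2}$. Excess charges could thus still be responsible, through variations of their number between realisations.

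\section{Temporal order at the quasi-condensation threshold}

An extended two-dimensional gas has no macroscopically occupied mode at finite temperature. Below threshold its spatial coherence decays as $R^{-\eta}$, with $\eta\leq1/4$ according to the Berezinskii-Kosterlitz-Thouless theory. If $N_\mathbf{k}\geq bk^{\eta-2}$ at small $k$, the numerator of Eq.~(\ref{multi}) per unit area is at least of order $N_*^{-\eta/(2-\eta)}$. Hence $\bar g$ cannot decay faster than $\tau^{-2\eta/(2-\eta)}$, i.e.\ $\tau^{-2/7}$ for $\eta=1/4$. We now use locality to reach the exponent $\eta$ itself, and no longer treat excitons as bosons.

We consider a finite square lattice whose cells carry a fixed number of electron and hole orbitals. The Hamiltonian is a sum of terms $\Phi_{\mathbf{rr}'}$ acting on one or two cells. They conserve the electron and hole numbers and satisfy $\|\Phi_{\mathbf{rr}'}\|\leq J\rme^{-|\mathbf r-\mathbf r'|/\lambda}$. This covers hopping, exchange, bounded disorder, and the Coulomb interaction, which decays exponentially between two parallel gates. Excitons, trions and free carriers are then built from the same fermions. The exciton chemical potential is $\mu=\mu_e+\mu_h$, while $\mu_e-\mu_h$ sets the doping. The field detected at $\mathbf r$ is a combination $P_\mathbf{r}$ of electron-hole pair annihilators within a fixed distance of $\mathbf r$, with $\|P_\mathbf{r}\|\leq1$. We denote its intensity by $I_\mathbf{r}$, its mean temporal coherence by $\bar g_\mathbf{r}$, and the equal-time spatial coherence by $g_{\mathbf{rr}'}=\langle P_{\mathbf r'}^\dagger P_\mathbf{r}\rangle/\sqrt{I_\mathbf{r}I_{\mathbf r'}}$.

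We show that there are constants $M$, $v$ and $\ell$, independent of the lattice size and of $\mu_e-\mu_h$, such that for all $\tau$ and all $R=|\mathbf r-\mathbf r'|$
\begin{equation}
\sqrt{\bar g_\mathbf{r}(\tau)\,\bar g_{\mathbf r'}(\tau)}\geq|g_{\mathbf{rr}'}|-\frac{2M}{\sqrt{I_\mathbf{r}I_{\mathbf r'}}}\,\rme^{(v\tau-R)/\ell}.\label{cone}
\end{equation}
In words, the field at a distant point serves as a phase reference until a signal has had time to travel between the two points.

We start from the Lieb-Robinson bound for lattice fermions \cite{LR,NSY}. It provides constants $C_L$, $v_L$ and $\ell_L>\lambda$, depending only on $J$ and $\lambda$, such that even operators $O$ and $O'$ supported on sets $X$ and $Y$ obey, under the evolution generated by $H$,
\begin{equation}
\|[O(t),O']\|\leq C_L\|O\|\|O'\|\sum_{\mathbf a\in X,\,\mathbf b\in Y}\rme^{(v_L|t|-|\mathbf a-\mathbf b|)/\ell_L}.
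\end{equation}
For operators that remove one pair, evolving with $K$ only adds a phase. Let $G$ and $\chi$ be the functions (\ref{G}) and (\ref{chi}) for $A=P_\mathbf{r}$ and $B=P_{\mathbf r'}$. The bound applies directly to $\chi$. The derivative $\chi'$ involves $[P_\mathbf{r},K]=[P_\mathbf{r},H]-\mu P_\mathbf{r}$. In this operator the terms reaching a cell $\mathbf a$ act on a bounded number of cells, and their norm is at most a constant times $\rme^{-|\mathbf a-\mathbf r|/\lambda}$. Their contributions are summable because $\ell_L>\lambda$. Both $\chi$ and $\chi'$ are also bounded at all times, so for some $M$
\begin{equation}
|\chi(s)|,\ |\chi'(s)|\leq M\min\{1,\rme^{(v_L|t|-R)/\ell_L}\}\leq M\rme^{\pi|s|-R/\ell}.\label{LRchi}
\end{equation}
In the last step we chose $\ell=\max\{\ell_L,\hbar\beta v_L/\pi\}$ and used $\min\{1,\rme^z\}\leq\rme^{z\ell_L/\ell}$. We set $v=\pi\ell/\hbar\beta$, so that $\pi|s|=v|t|/\ell$.

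Next we recover $G$ from $\chi$, in the spirit of Refs.~\cite{Hastings_2004,WOK}. Legendre's integral \cite{GR} can be written
\begin{equation}
\frac1{\rme^x-1}=\frac1x-\frac12+2\int_0^\infty\frac{\sin(xw)}{\rme^{2\pi w}-1}\,\rmd w.
\end{equation}
We multiply it by $(\rme^x-1)\rme^{-\rmi xs}$, extend the result by continuity to $x=0$, and integrate over $\rmd S_{AB}$, which is here a finite sum. This gives $G=G_1+G_2$ with
\begin{eqnarray}
G_1(s)=\int\frac{\rme^x-1}{x}\,\rme^{-\rmi xs}\,\rmd S_{AB},\\
G_2(s)=-\frac{\chi(s)}2+\rmi\int_0^\infty\frac{\chi(s+w)-\chi(s-w)}{\rme^{2\pi w}-1}\,\rmd w.
\end{eqnarray}
Let $E(s)=M\rme^{\pi|s|-R/\ell}$. Since $G_1'=-\rmi\chi$, Eq.~(\ref{LRchi}) gives $|G_1(s)-G_1(0)|\leq E(s)/\pi$. It also gives $|\chi(s+w)-\chi(s-w)|\leq2w\rme^{\pi w}E(s)$. Because $\int_0^\infty w\,\rmd w/\sinh(\pi w)=1/4$, we obtain $|G_2(s)|\leq3E(s)/4$. Altogether
\begin{equation}
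|G(s)-G(0)|\leq\left(\frac1\pi+\frac32\right)E(s)\leq2M\rme^{(v|t|-R)/\ell}.
\end{equation}
Averaging over the window, we find $|\int F_\sigma\,\rmd S_{AB}|\geq|G(0)|-2M\rme^{(v\tau-R)/\ell}$. By Eqs.~(\ref{CS}) and (\ref{gbar}), the left-hand side is at most $\sqrt{I_\mathbf{r}I_{\mathbf r'}\bar g_\mathbf{r}\bar g_{\mathbf r'}}$. This proves Eq.~(\ref{cone}).

The constants being uniform, Eq.~(\ref{cone}) survives in the thermodynamic limit. Consider a homogeneous gas with intensity $I>0$ and $|g_{\mathbf{rr}'}|\geq bR^{-\eta}$ at large $R$. We choose $R$ as the smallest lattice distance exceeding $2v\tau$. The correction in Eq.~(\ref{cone}) is then at most $(2M/I)\,\rme^{-v\tau/\ell}$, and
\begin{equation}
\bar g(\tau)\geq[1-o(1)]\,b\,(2v\tau)^{-\eta},\qquad\tau\to\infty.\label{algebraic}
\end{equation}
For $\eta<1$ this excludes any decay $|g(t)|=O(t^{-\eta'})$ with $\eta'>\eta$, since its window average would be $o(\tau^{-\eta})$. In particular the local photoluminescence of a quasi-condensate cannot be a Lorentzian, at any doping. The exponent in Eq.~(\ref{algebraic}) is the one predicted by hydrodynamics \cite{Prokofev_2018}, here obtained as a bound without assuming well-defined sound modes. We do not prove the reverse inequality. Also, $v$ is far above the sound velocity, so Eq.~(\ref{algebraic}) concerns long delays and is not a fit to the picosecond data of Ref.~\cite{Dang_2020}.

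The same inequality makes an increase of coherence at threshold unavoidable. The integrated coherence time $\tau_\mathrm{int}=\int_0^\infty|g|\,\rmd t$, which equals $\tau_c$ for an exponential, is at least $\tau\bar g(\tau)/2$ for every $\tau$. Taking $\tau=R/2v$ gives
\begin{equation}
\tau_\mathrm{int}\geq\frac{R}{4v}\left(|g_{\mathbf{rr}'}|-\frac{2M}{I}\rme^{-R/2\ell}\right).
\end{equation}
Suppose that, on approaching threshold from the normal phase, $I$ stays away from zero and $|g_{\mathbf{rr}'}|\geq bR^{-\eta}$ holds up to a diverging length $\xi$. Then $\tau_\mathrm{int}$ diverges at least as $\xi^{1-\eta}$.

\section{Conclusion}

In thermal equilibrium, the spatial coherence of excitons sets a floor to their temporal coherence. A trapped condensate has a coherence time growing at least as $\sqrt{N_0}$, and an extended quasi-condensate loses its mean coherence in time with an exponent no larger than in space. Free carriers can shorten these times by depleting the condensate or degrading its spatial order, but they impose no collisional limit of their own.

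For the GaAs trap of Ref.~\cite{Anankine}, thermal equilibrium, an 80\% condensate and a homogeneous 4 ps decay are incompatible. This comparison uses the bosonic model and the published densities, and it does not tell which of the three fails. Interferometry at delays of 20 to 50 ps would reveal a smaller condensate through its tail. Photon-correlation Fourier spectroscopy \cite{Brokmann_2006}, which is insensitive to slow spectral diffusion, would reveal a narrow line hidden by a drifting chemical potential.

\begin{thebibliography}{99}

\bibitem{Rossier_98} J. Fern\'andez-Rossier, C. Tejedor and R. Merlin, Solid State Commun. \textbf{108}, 473 (1998)

\bibitem{Combescot_ROPP} M. Combescot, R. Combescot and F. Dubin, Rep. Prog. Phys. \textbf{80}, 066501 (2017)

\bibitem{Anankine_PRL} R. Anankine et al., Phys. Rev. Lett. \textbf{118}, 127402 (2017); values quoted from arXiv:1606.04755

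\bibitem{Anankine} R. Anankine et al., ``Temporal Coherence of Spatially Indirect Excitons across Bose-Einstein Condensation: the Role of Free Carriers'', arXiv:1610.05055

\bibitem{Honold_89} A. Honold et al., Phys. Rev. B \textbf{40}, 6442 (1989)

\bibitem{Dang_2020} S. Dang et al., Phys. Rev. Research \textbf{2}, 032013 (2020); arXiv:2001.01309

\bibitem{Prokofev_2018} N. V. Prokof'ev and B. V. Svistunov, JETP \textbf{127}, 860 (2018)

\bibitem{Sinatra_2009} A. Sinatra, Y. Castin and E. Witkowska, Phys. Rev. A \textbf{80}, 033614 (2009)

\bibitem{Zimmermann_2006} R. Zimmermann, ``Dynamical T-matrix theory for high-density excitons in coupled quantum wells'', arXiv:cond-mat/0602601

\bibitem{WOK} H. Watanabe and M. Oshikawa, Phys. Rev. Lett. \textbf{114}, 251603 (2015); H. Watanabe, M. Oshikawa and T. Koma, J. Stat. Phys. \textbf{178}, 926 (2020)

\bibitem{Huang} Y. Huang, ``Absence of temporal order in states with spatial correlation decay'', arXiv:1912.01210

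\bibitem{Wagner_66} H. Wagner, Z. Phys. \textbf{195}, 273 (1966)

\bibitem{Carabba_2022} N. Carabba, N. H\"ornedal and A. del Campo, Quantum \textbf{6}, 884 (2022)

\bibitem{DLS} H. Falk and L. W. Bruch, Phys. Rev. \textbf{180}, 442 (1969); F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. \textbf{18}, 335 (1978)

\bibitem{Wright_96} E. M. Wright, D. F. Walls and J. C. Garrison, Phys. Rev. Lett. \textbf{77}, 2158 (1996)

\bibitem{LR} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. \textbf{28}, 251 (1972); M. B. Hastings and T. Koma, Commun. Math. Phys. \textbf{265}, 781 (2006)

\bibitem{NSY} B. Nachtergaele, R. Sims and A. Young, Contemp. Math. \textbf{717}, 93 (2018)

\bibitem{Hastings_2004} M. B. Hastings, Phys. Rev. Lett. \textbf{93}, 126402 (2004)

\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, \textit{Table of Integrals, Series, and Products} (Academic Press), formula 3.911.2

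\bibitem{Brokmann_2006} X. Brokmann, M. Bawendi, L. Coolen and J.-P. Hermier, Opt. Express \textbf{14}, 6333 (2006)

\end{thebibliography}
\end{document}
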